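\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand\IN{\mathbb{N}}
\newcommand\IZ{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Inverses of upper frequently hypercyclic bilateral shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
~\\[-24mm]
\begin{quote}
\textsc{Abstract}. By a theorem of Grosse-Erdmann, upper frequent hypercyclicity passes from an invertible bilateral weighted shift on $c_0(\IZ)$ to its inverse. We give a short, self-contained proof that uses only finitely supported vectors and one application of the Baire category theorem. Like the original, it covers all upper Furstenberg families.
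\end{quote}

\section{Introduction}

The background of this note is a question of Bayart and Grivaux \cite[Question 4.3]{BaGr06} together with its analogue for upper density, which was stated explicitly by Grosse-Erdmann \cite{Gro19}.

\begin{question}\label{q1}
Does (upper) frequent hypercyclicity pass from an invertible operator to its inverse?
\end{question}

For general operators Menet \cite{Men20}, \cite{Men22} has answered both versions in the negative. Weighted shifts behave better. On $\ell^p(\IZ)$, $1\leq p<\infty$, both answers are positive by the work of Bayart and Ruzsa \cite{BaRu15}. The same authors characterised the invertible (upper) frequently hypercyclic shifts on $c_0(\IZ)$, see \cite[Theorem 12]{BaRu15}, and see \cite{CDZ26} for a recent extension to lattice graphs. One of their conditions, however, involves only the weights of positive index, so that it does not visibly pass to the inverse. This obstacle was overcome in \cite{Gro19}, where the following is the main result.

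\begin{theorem}[Grosse-Erdmann]\label{t-main}
If a weighted backward shift on $c_0(\IZ)$ is invertible and upper frequently hypercyclic, then its inverse is upper frequently hypercyclic.
\end{theorem}

The proof in \cite{Gro19}, which is the only one we know of, first characterises the shifts that have an orbit in $\ell^\infty(\IZ)$ which comes close to each point of $c_0(\IZ)$ sufficiently often; such an orbit is built from an infinite series of blocks. A transfer theorem then leads back from $\ell^\infty(\IZ)$ to $c_0(\IZ)$. Finally, the characterisation is seen to be invariant under a reflection of the weights.

We show that these steps can be bypassed. Let $T$ be the shift, and let $A_p$ be the set of times at which an upper frequently hypercyclic orbit is within $1/p$ of $2pe_0$. The idea is to \textit{translate $A_p$ by an element of $A_q$, where $q$ is much larger than $p$}. This changes neither the upper density of the set nor the distances between its points, but on the translated set both $T^ne_0$ and $T^{-n}e_0$ have norm less than $1/q$. The one-sided condition of Bayart and Ruzsa is then not needed, and a finite sum provides the vectors that the Baire category theorem requires for $T^{-1}$.

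Two ingredients are borrowed, and both are proved in full below. Lemma \ref{l-diff} is the estimate behind condition (d) of \cite[Theorem 12]{BaRu15}, applied to multiples of $e_0$. The Baire argument is that of the Birkhoff type theorem of Bonilla and Grosse-Erdmann \cite{BoGr18}, and our test vectors have the same shape as those in their $\mathcal{A}$-Hypercyclicity Criterion. Translating return sets and cutting down to finitely many times are also devices of \cite{BoGr18} and \cite{Gro19}. Our contribution is the choice of the translation and its direct use for $T^{-1}$.

Section \ref{s-nn} collects the definitions. Section \ref{s-proof} contains the proof of Theorem \ref{t-main}, in the general form for upper Furstenberg families in which it is obtained in \cite[Section 5]{Gro19}.

\section{Terminology and notation}\label{s-nn}

A \textit{Furstenberg family} is a non-empty collection $\mathcal{A}$ of subsets of $\IN_0$ that is closed under taking supersets. An operator $T$ on a real or complex Banach space is \textit{$\mathcal{A}$-hypercyclic} if some vector $x$, also called $\mathcal{A}$-hypercyclic, satisfies
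\[
\{n\geq 0 : T^nx\in V\}\in\mathcal{A}
\]
for every non-empty open set $V$. The sets of positive lower density give \textit{frequent hypercyclicity}, and those of positive upper density give \textit{upper frequent hypercyclicity}. For $A\subset\IN_0$ and $k\geq 0$ we write $A-k=\{n\geq 0: n+k\in A\}$.

\begin{definition}[\cite{BoGr18}]\label{d-upper}
A Furstenberg family $\mathcal{A}$ with $\varnothing\notin\mathcal{A}$ is \textit{upper} if $\mathcal{A}=\bigcup_{\delta\in D}\bigcap_{\mu\in M}\mathcal{A}_{\delta,\mu}$, with $M$ countable, in such a way that
\begin{itemize}
\item[(i)] every member of $\mathcal{A}_{\delta,\mu}$ has a finite subset all of whose supersets lie in $\mathcal{A}_{\delta,\mu}$;
\item[(ii)] to every $A\in\mathcal{A}$ there corresponds some $\delta\in D$ such that $A-k\in\mathcal{A}_{\delta,\mu}$ for all $k\geq 0$ and $\mu\in M$.
\end{itemize}
\end{definition}

The sets of positive upper density form such a family. Indeed, for $\delta>0$ and $\mu\in\IN_0$, let $\mathcal{A}_{\delta,\mu}$ consist of the sets $A$ with $\text{card}(A\cap[0,N])>\delta(N+1)$ for some $N\geq\mu$. In (i) take $A\cap[0,N]$, and in (ii) take for $\delta$ half the upper density of $A$.

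The space $c_0(\IZ)$ carries the supremum norm, and $e_j$, $j\in\IZ$, are its unit sequences. Let $T=B_w$ be an invertible weighted backward shift on $c_0(\IZ)$, so that $Te_j=w_je_{j-1}$ with non-zero weights $w_j$. For all $j,k\in\IZ$, the vector $T^ke_j$ is a non-zero multiple of $e_{j-k}$. This has three immediate consequences.
\begin{itemize}
\item[(S1)] For $z\in c_0(\IZ)$ and $k\in\IZ$ we have $|(T^kz)_{-k}|=|z_0|\,\|T^ke_0\|$.
\item[(S2)] For a finite set $E\subset\IZ$ we have $\|\sum_{k\in E}T^ke_0\|=\max_{k\in E}\|T^ke_0\|$, where $\max\varnothing=0$.
\item[(S3)] Every finitely supported sequence has the form $Pe_0$, where $P$ is a finite linear combination of the powers $T^k$, $k\in\IZ$. In particular, $P$ is a bounded operator that commutes with these powers.
\end{itemize}

\section{Bilateral shifts on $c_0(\IZ)$ for upper Furstenberg families}\label{s-proof}

We begin with the estimate that goes back to Bayart and Ruzsa. Note that $n-m$ may have either sign.

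\begin{lemma}\label{l-diff}
Let $T$ be an invertible weighted backward shift on $c_0(\IZ)$, and let $x\in c_0(\IZ)$. Then the sets
\[
A_p=\{n\geq 0 : \|T^nx-2pe_0\|<1/p\},\quad p=1,2,\ldots,
\]
are pairwise disjoint, and for all $p,q\geq 1$,
\[
\|T^{n-m}e_0\|<\frac{1}{pq}\quad\text{whenever } m\in A_p,\ n\in A_q,\ m\neq n.
\]
\end{lemma}

\begin{proof}
The open balls that define the sets $A_p$ are pairwise disjoint, hence so are these sets. Put $z=T^mx$ and $k=n-m$. Since $m\in A_p$, we have $|z_0|>2p-1/p\geq p$. Since $n\in A_q$ and $k\neq 0$, we have $|(T^kz)_{-k}|=|(T^nx)_{-k}|<1/q$. Now apply (S1).
\end{proof}

Theorem \ref{t-main} is the case of positive upper density in the following result.

\begin{theorem}\label{t-main2}
Let $\mathcal{A}$ be an upper Furstenberg family. If an invertible weighted backward shift $T$ on $c_0(\IZ)$ is $\mathcal{A}$-hypercyclic, then $T^{-1}$ is $\mathcal{A}$-hypercyclic.
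\end{theorem}

\begin{proof}
Apply Lemma \ref{l-diff} to an $\mathcal{A}$-hypercyclic vector $x$ for $T$. The sets $A_p$ then belong to $\mathcal{A}$; in particular, they are non-empty.

Let $V$ be an open ball with radius $r>0$ and a finitely supported centre, which we write as $Pe_0$ by (S3). Fix $p$ with $\|P\|/p<r$, and let $\delta$ correspond to $A_p$ by property (ii). We claim that, for each $\mu\in M$, the set
\[
O(V,\mu)=\big\{z\in c_0(\IZ) : \{n\geq 0: T^{-n}z\in V\}\in\mathcal{A}_{\delta,\mu}\big\}
\]
is open and dense. It is open by property (i) and the continuity of $T^{-1}$.

For the density, let $Qe_0$ be any finitely supported sequence, written as in (S3). Given $q>p$, pick $k\in A_q$. Since $A_p-k\in\mathcal{A}_{\delta,\mu}$, property (i) yields a finite set $F\subset A_p-k$ all of whose supersets lie in $\mathcal{A}_{\delta,\mu}$. For $n\in F$ we have $n+k\in A_p$, and hence $n+k\neq k$. Lemma \ref{l-diff}, applied to the times $n+k$ and $k$ (in both orders) and to the times $n+k$ and $m+k$, gives
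\begin{equation}\label{eq-key}
\|T^{\pm n}e_0\|<\frac1q\quad (n\in F),\qquad \|T^{n-m}e_0\|<\frac1p\quad (n,m\in F,\ n\neq m).
\end{equation}
Set
\[
z_q=Qe_0+P\sum_{n\in F}T^ne_0.
\]
By \eqref{eq-key} and (S2) we have $\|z_q-Qe_0\|\leq\|P\|/q$ and, for every $m\in F$,
\[
\|T^{-m}z_q-Pe_0\|=\Big\|QT^{-m}e_0+P\sum_{\substack{n\in F\\ n\neq m}}T^{n-m}e_0\Big\|\leq\frac{\|Q\|}{q}+\frac{\|P\|}{p}.
\]
For all large $q$ the last bound is less than $r$, so that $T^{-m}z_q\in V$ for every $m\in F$, and therefore $z_q\in O(V,\mu)$. Since $z_q\to Qe_0$ as $q\to\infty$, the claim follows.

Now let $V$ run through a countable base of $c_0(\IZ)$ consisting of such balls, and let $\mu$ run through $M$. By the Baire category theorem some vector $z$ lies in all the sets $O(V,\mu)$. As $\delta$ depends only on $V$, we obtain $\{n\geq 0:T^{-n}z\in V\}\in\mathcal{A}$ for every $V$ in the base, and hence for every non-empty open set $V$. Thus $z$ is $\mathcal{A}$-hypercyclic for $T^{-1}$.
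\end{proof}

\begin{remark}
The proof uses the hypothesis on $T$ only through the existence of pairwise disjoint sets $A_p\in\mathcal{A}$, $p\geq 1$, with
\[
\|T^{n-m}e_0\|<\min(1/p,1/q)\quad\text{for } m\in A_p,\ n\in A_q,\ m\neq n.
\]
This condition, (S2) and (S3) are all unchanged when $T$ is replaced by $T^{-1}$. So the same argument shows that the condition implies the $\mathcal{A}$-hypercyclicity of $T$, and by Lemma \ref{l-diff} the two are equivalent. Since
\[
\|T^{k}e_0\|=|w_{-k+1}\cdots w_0|,\qquad \|T^{-k}e_0\|=\frac{1}{|w_1\cdots w_k|},\qquad k\geq 1,
\]
we recover, for invertible shifts on $c_0(\IZ)$, the weight condition of \cite[Section 5]{Gro19}. No separation of the sets $A_p$ beyond disjointness is required.
\end{remark}

\begin{remark}
Property (i) is what allows us to work with finite sums. The sets of positive lower density do not form an upper Furstenberg family, so the argument does not decide Question \ref{q1} for frequently hypercyclic shifts on $c_0(\IZ)$.
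\end{remark}

\end{document}
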